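\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Fifth and higher order KdV type equations]
{Sharp solvability of periodic fifth and higher order KdV type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $d\geq5$ and arbitrary real polynomials $P_1,P_2$, the periodic equation
$u_t+\p_x^du+P_1(u)u_x+P_2(u)u_x^2=0$ is shown to be unconditionally locally well-posed in $H^s$ for $s\geq1$, endpoint included. If $P_2\neq0$, this cannot be improved: data in $H^\sigma$, $\sigma>1/2$, admit a weak solution if and only if they belong to $H^1$, and the solution map is discontinuous in $H^s$ for every $s<1$.
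\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq5$ be an odd integer and let $P_1,P_2$ be real polynomials. We study real-valued solutions of
\begin{equation}\label{eq}
\begin{cases}
\p_tu+\p_x^du+P_1(u)\p_xu+P_2(u)(\p_xu)^2=0\\
u(x,0)=\phi(x),\qquad x\in\T=\mathbb R/2\pi\Z .
\end{cases}
\end{equation}
The term $P_1(u)\p_xu$ is understood as $\p_x\int_0^uP_1(y)\,dy$.

\begin{theorem}\label{thm1}
Suppose that $s\geq1$, or that $P_2=0$ and $s>1/2$. Put $r=\min\{s,1\}$. For every $a>0$ there is $T>0$ such that \eqref{eq} has a solution $u\in C([-T,T];H^s)$ whenever $\phi\in H^s$ and $\|\phi\|_{H^r}\leq a$. The map $\phi\mapsto u$ is continuous into $C([-T,T];H^s)$ for the $H^s$ topology. On any interval $I\ni0$ there is at most one solution in $L^\infty(I;H^r)$.
\end{theorem}

For $P_2\neq0$ the condition $\phi\in H^1$ is also necessary. To state this, we use solutions which are not assumed to lie in $H^1$ at any time.

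\begin{definition}\label{defweak}
Let $1/2<\sigma<1$ and let $I\ni0$ be an interval of positive length. For $u\in C(I;H^\sigma)$, let $\Omega$ be the open set where $P_2(u)\neq0$. We call $u$ a weak solution if $u_x\in L^1_{loc}(\Omega)$, $P_2(u)u_x^2\in L^1(\Omega)$, and \eqref{eq} holds in the sense of distributions, with $P_2(u)u_x^2$ extended by zero outside $\Omega$.
\end{definition}

\begin{theorem}\label{thm2}
Let $P_2\neq0$, $1/2<\sigma<1$ and $\phi\in H^\sigma$.
\begin{enumerate}
\item[(i)] The problem \eqref{eq} has a weak solution, on some interval, if and only if $\phi\in H^1$.
\item[(ii)] If $\phi\in H^1$ and $P_2(\phi)\not\equiv0$, then every weak solution agrees with the solution of Theorem \ref{thm1} wherever both are defined.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm3}
Let $\phi\in H^1$ with $P_2(\phi)\not\equiv0$, and let $\phi_l=\phi+l^{-1}\cos lx$. Let $u$ and $u_l$ be the corresponding solutions on a common interval $[-T,T]$ given by Theorem \ref{thm1}. Then there is no $T'\in(0,T]$ for which $u_l\to u$ in $\mathcal D'(\T\times(0,T'))$. Since $\phi_l\to\phi$ in $H^s$ for all $s<1$, the problem \eqref{eq} is ill-posed in each of these spaces.
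\end{theorem}

\begin{remark}
If $P_2\neq0$, the condition $P_2(\phi)\not\equiv0$ excludes only the constant functions whose value is a zero of $P_2$. If $P_2=0$, we make no claim for $s\leq1/2$.
\end{remark}

The closest earlier work is that of Hu and Li \cite{HL}, who treated $d=5$. They proved local well-posedness of \eqref{eq} for $s>1$, and for $s>1/2$ when $P_2=0$, with uniqueness in a Bourgain space. They stated the endpoint $s=1$ for $P_1=0$ and $\deg P_2\leq1$, and showed for $P_2(u)=u$ that the first Picard iterate is unbounded when $s<1$. Well-posedness for large $s$ goes back to Bourgain \cite{B2}; see Tsugawa \cite{T} for more general nonlinearities. Theorem \ref{thm1} reaches the endpoint for all $P_1,P_2$ and all odd $d\geq5$, and it removes the auxiliary space from the uniqueness statement. Theorems \ref{thm2} and \ref{thm3} show that existence and continuity themselves fail below $H^1$, for every $P_2\neq0$.

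More is known for special nonlinearities with $d=5$ and $P_2=0$. Kato \cite{Ka} reached $s=-3/2$ for $P_1(u)=u$. For $P_1(u)=\pm u^2$, Kwak \cite{Kw} reached $L^2$ and proved unconditional uniqueness for $s>1/2$. Unconditional results for nonlinearities $\p_xf(u)$ and dispersion of order at most three are due to Molinet and Tanaka \cite{MT1,MT2}. Kato and Tsugawa \cite{KT} obtained unconditional well-posedness in $H^1$ for a different fifth order equation, whose nonlinearity is a combination of $\p_x(u_x^2)$, $\p_x(uu_{xx})$ and $\p_x(u^3)$.

The endpoint is lost in \cite{HL} through an $L^6$ Strichartz inequality with a factor $N^\e$. We use instead one integration by parts in time, in the manner of Babin, Ilyin and Titi \cite{BIT} (see also \cite{KO,Ki,KT}), after the gauge transform of \cite{S,CKSTT}. The main point is Proposition \ref{propR}. It bounds the resonant terms at a fixed time, without loss, and with only two factors in $H^1$ whatever the degree of the nonlinearity. This is what allows Gronwall's inequality to be applied when $u_x$ is merely in $L^2_{x,t}$. Lemma \ref{spacing} is a variant of the count behind Bourgain's $L^4$ inequality \cite{B1}, and Lemma \ref{structure} is a quantitative form of the case analysis in \cite{HL,KT}. Lemma \ref{propagation} is a simple version of the propagation of regularity used in control theory \cite{LRZ,CKV}. The use of weak limits to prove ill-posedness follows Molinet \cite{M}.

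Integrals over $\T$ are normalized so that $\int_\T dx=1$. We write $\la n\ra=1+|n|$ and $\|f\|_s=\|f\|_{H^s}=\|\la n\ra^s\wh f(n)\|_{\ell^2}$. The group $S(t)=e^{-t\p_x^d}$ has symbol $e^{-it\omega(n)}$, where $\omega(n)=i^{d-1}n^d$ is real and odd. The gauge transform is
\begin{equation}\label{gauge}
\mathcal Gu(x,t)=u(x+\gamma_u(t),t),\qquad \gamma_u(t)=\int_0^t\!\int_\T P_1(u)\,dx\,d\tau .
\end{equation}

\section{A counterexample}

We begin with Theorem \ref{thm3}. Its proof uses the following complement to Theorem \ref{thm1}, which is proved in Section \ref{LWP} independently of the present section.

\begin{lemma}\label{short}
If $\|\phi\|_1\leq a$, then the solution of Theorem \ref{thm1} with $s=1$ satisfies, for $|t|\leq T$,
$$
\|u(t)\|_1\leq a+1,\qquad \|\mathcal Gu(t)-S(t)\phi\|_1\leq C_a|t|^{1/17}.
$$
\end{lemma}

Suppose that $u_l\to u$ in $\mathcal D'(\T\times(0,T'))$, and put $z_l=u_l-u$. The functions $u_l$ are bounded in $L^\infty_tH^1$, and $\p_tu_l$ is bounded in $L^\infty_tH^{1-d}$. By compactness, $z_l\to0$ uniformly on $\T\times[0,T']$, and $\p_xz_l\to0$ weakly in $L^2_{x,t}$. Subtracting the two equations, we find that the left side of
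\begin{align*}
&P_2(u_l)(\p_xu_l)^2-P_2(u)u_x^2\\
&\qquad=\big(P_2(u_l)-P_2(u)\big)(\p_xu_l)^2+2P_2(u)u_x\p_xz_l+P_2(u)(\p_xz_l)^2
\end{align*}
tends to zero in $\mathcal D'$. So do the first two terms on the right. Hence
\begin{equation}\label{defect}
P_2(u)(\p_xz_l)^2\to0\quad\text{in }\mathcal D'(\T\times(0,T')).
\end{equation}

Choose an open arc $V$ and $T_1\in(0,T']$ such that $|P_2(u)|\geq c>0$ on $V\times[0,T_1]$. The sign of $P_2(u)$ is constant there. Fix a nonzero $\chi\in C_c^\infty(V)$ with $0\leq\chi\leq1$. We have $|\gamma_{u_l}(t)|+|\gamma_u(t)|\leq Ct$, and translations act continuously on $\phi'\in L^2$. Lemma \ref{short} therefore gives real numbers $\theta_l(t)$ such that
$$
\sup_l\|\p_xz_l(t)+\sin(lx+\theta_l(t))\|_{L^2}\to0\quad\text{as }t\to0.
$$
Moreover $\|\chi\sin(lx+\theta)\|_{L^2}\to\|\chi\|_{L^2}/\sqrt2$ as $l\to\infty$, uniformly in $\theta$. After decreasing $T_1$, we obtain $\|\chi\p_xz_l(t)\|_{L^2}\geq\|\chi\|_{L^2}/4$ for all $t\in[0,T_1]$ and all large $l$. This contradicts \eqref{defect}, tested against $\chi(x)^2\psi(t)$ with a nonzero, nonnegative $\psi\in C_c^\infty(0,T_1)$. Theorem \ref{thm3} follows.

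\section{Estimates for the phase function}

For $p\geq2$ let
$$
\Gamma_p=\{(n_0,\dots,n_p)\in\Z^{p+1}:\ n_0+\dots+n_p=0,\ |n_1|\geq\dots\geq|n_p|\}.
$$
If $p<4$, we set $n_j=0$ for $p<j\leq4$. Write
$$
N_j=\la n_j\ra,\qquad \Phi=\omega(n_0)+\dots+\omega(n_p)=\pm(n_0^d+\dots+n_p^d).
$$
Implicit constants may depend on $d$ and $p$. On $\Gamma_p$ we have
\begin{equation}\label{top}
N_1\sim\max\{N_0,N_2\}.
\end{equation}
We also use two elementary inequalities for real numbers:
\begin{align}
|x^d+y^d|&\sim|x+y|\max\{|x|,|y|\}^{d-1},\label{two}\\
|x^d+y^d+z^d|&\gtrsim\min\{|x|,|y|,|z|\}\max\{|x|,|y|,|z|\}^{d-1}\quad\text{if }x+y+z=0.\label{three}
\end{align}
The first holds because $(x^d+y^d)/(x+y)$ is a positive definite form. The second reduces to $(x+y)^d-x^d-y^d\geq dx^{d-1}y$ for $x\geq y\geq0$.

\begin{lemma}\label{spacing}
Let $k\neq0$ be an integer, let $\mu\in\mathbb R$, and let $X,Y>0$. The number of $(x,y)\in\Z^2$ with
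$$
x+y=k,\qquad \max\{\la x\ra,\la y\ra\}\geq X,\qquad |x^d+y^d-\mu|\leq Y
$$
is $O(1+YX^{-3})$.
\end{lemma}

\begin{proof}
We may assume that $k>0$. With $z=|x-y|$,
$$
2^{d-1}(x^d+y^d)=\psi(z):=\sum_{j\text{ even}}\binom djk^{d-j}z^j .
$$
Every term is nondecreasing in $z\geq0$. If $z'>z$ come from two solutions, the terms $j=2$ and $j=d-1$ give $\psi(z')-\psi(z)\geq k^3+z'^3\gtrsim X^3$. Each value of $z$ comes from at most two solutions.
\end{proof}

\begin{lemma}\label{quad}
Fix $n_4,\dots,n_p$ and $\Lambda\geq1$. For nonnegative $a_0,\dots,a_3\in\ell^2(\Z)$,
$$
\sum a_0(n_0)a_1(n_1)a_2(n_2)a_3(n_3)\lesssim\Lambda\prod_{j=0}^3\|a_j\|_{\ell^2},
$$
where the sum is over the points of $\Gamma_p$ with $(n_0+n_2)(n_1+n_3)\neq0$ and $|\Phi|\leq\Lambda N_1^3$.
\end{lemma}

\begin{proof}
The pair $(n_0,n_2)$ determines $n_1+n_3$, and by \eqref{top} it determines $N_1$ up to a constant factor. Lemma \ref{spacing} leaves $O(\Lambda)$ choices for $(n_1,n_3)$. In the same way, $(n_1,n_3)$ leaves $O(\Lambda)$ choices for $(n_0,n_2)$. Apply the Cauchy--Schwarz inequality to $(a_0a_2)(a_1a_3)$.
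\end{proof}

\begin{lemma}\label{structure}
There are constants $C_0,M_0\geq1$ with the following property. If a point of $\Gamma_p$ satisfies $N_1>M_0$, $n_0+n_1\neq0$ and $|\Phi|\leq N_1^{15/4}$, then
\begin{equation}\label{str1}
N_0N_2\lesssim N_1N_3 .
\end{equation}
If in addition $N_0>C_0N_3$, then
\begin{equation}\label{str2}
N_0\sim N_1,\qquad N_2\sim N_3,\qquad 1\leq|n_0+n_1|\lesssim N_4(N_3/N_1)^4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu=\min\{N_0,N_2\}$ and $q=-n_0-n_2$. Since $|q-n_1|\leq pN_3$,
$$
|\Phi|\geq|n_0^d+n_2^d+q^d|-CN_1^{d-1}N_3 .
$$
Suppose that $\nu>C_1N_3$ for a large constant $C_1$. Then $|q|\sim N_1$, and \eqref{three} gives $|\Phi|\gtrsim\nu N_1^{d-1}\geq N_1^4$. This is impossible if $M_0$ is large. Hence $\nu\leq C_1N_3$, and \eqref{str1} follows from \eqref{top}.

Now let $N_0>C_0N_3$, where $C_0\geq C_1$. Then $N_2\leq C_1N_3$ and $N_0\sim N_1$. Put $k=n_0+n_1$, so that $|n_2+n_3|\leq|k|+pN_4$. Applying \eqref{two} to $(n_0,n_1)$ and to $(n_2,n_3)$, we get
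$$
|k|N_1^{d-1}\lesssim|\Phi|+|k|N_3^{d-1}+N_4N_3^{d-1}.
$$
As $|k|\geq1$, the first two terms on the right are absorbed by the left side when $M_0$ and $C_0$ are large. Since $d-1\geq4$, this proves \eqref{str2}.
\end{proof}

\section{Estimates for the nonlinear term}

From now on $r=1$ if $P_2\neq0$, while $1/2<r\leq1$ if $P_2=0$. We fix $\sigma\in(1/2,r)$ and recall that $\|\wh f\|_{\ell^1}\lesssim\|f\|_\sigma$.

The transform \eqref{gauge} preserves all Sobolev norms at each time. Since $\gamma_{\mathcal Gu}=\gamma_u$, it is invertible, and it is a homeomorphism of $C(I;H^s)$ for compact $I$ and $s>1/2$. It carries solutions of \eqref{eq} to solutions of
\begin{equation}\label{geq}
\p_tu+\p_x^du=F(u):=-\Big(P_1(u)-\int_\T P_1(u)\,dx\Big)u_x-P_2(u)u_x^2,
\end{equation}
and conversely.

For a function $\mu$ on $\Gamma_p$, define $\mathcal T[\mu](u_1,\dots,u_p)$ to be the function whose Fourier coefficient at $n$ is
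$$
\sum_{\Gamma_p,\ n_0=-n}\mu(n_0,\dots,n_p)\prod_{j=1}^p\wh u_j(n_j).
$$
If $p<4$, we set $u_j=1$ for $p<j\leq4$. Symmetrizing each monomial and ordering the frequencies, we can write $F(u)$ as a finite sum $\sum_{p\geq2}F_p(u,\dots,u)$, where $F_p=\mathcal T[m]$ and
$$
m=\kappa\Big(\alpha_p\sum_{\substack{1\leq j\leq p\\ n_0+n_j\neq0}}n_j+\beta_p\sum_{1\leq i<j\leq p}n_in_j\Big).
$$
Here $\kappa\leq p!$ is the number of distinct rearrangements of $(n_1,\dots,n_p)$, the numbers $\alpha_p,\beta_p$ are constants, and $\beta_p=0$ if $P_2=0$. This symbol satisfies
\begin{equation}\label{symbol}
|m|\lesssim N_1N_2^{2r-1},\qquad\text{and}\qquad |m|\lesssim N_2^rN_3^r\quad\text{if }n_0+n_1=0 .
\end{equation}
Indeed, if $n_0+n_1=0$, then $n_2+\dots+n_p=0$. So $N_2\sim N_3$, and $n_1$ drops out of both sums.

Take $M_0$ in Lemma \ref{structure} valid for all $p$ that occur, and let $M\geq M_0$. Let $\mathcal N\subset\Gamma_p$ be the set where
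$$
N_1>M,\qquad (n_0+n_1)(n_0+n_2)(n_1+n_3)\neq0,\qquad |\Phi|>N_1^{11/4},
$$
and define
$$
R_p=\mathcal T[m\mathbf 1_{\Gamma_p\setminus\mathcal N}],\qquad B_p=\mathcal T[im\Phi^{-1}\mathbf 1_{\mathcal N}].
$$

By a \emph{weight} we mean an even function $w$ on $\Z$, nondecreasing in $|n|$, with $w(0)=1$ and $w(2n+1)\leq C_ww(n)$ for $n\geq0$. Thus $\la n\ra\lesssim\la n'\ra$ implies $w(n)\lesssim w(n')$. Put
$$
\|f\|_{s,w}=\|w(n)\la n\ra^s\wh f(n)\|_{\ell^2}.
$$
In the next three statements the constants are independent of $M$ and depend on $w$ only through $C_w$. The proofs put absolute values on every term, so all the series converge absolutely.

\begin{lemma}\label{lemF}
We have
$$
\|F_p(u_1,\dots,u_p)\|_{-3/5,w}\lesssim\|u_1\|_{r,w}\|u_2\|_r\prod_{j\geq3}\|u_j\|_\sigma .
$$
\end{lemma}

\begin{proof}
Since $w(n_0)\lesssim w(n_1)$, we may take $w=1$. If $r=1$, or in the region $N_2\geq N_0$, we have $|m|\lesssim N_1^rN_2^r$. Each Fourier coefficient of this part is bounded by the right side, and $\la n\ra^{-3/5}\in\ell^2$. In the remaining case $P_2=0$ and $N_0\sim N_1$. Then $N_0^{-3/5}|m|\lesssim N_1^{2/5}\leq N_1^r$, and Young's inequality applies.
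\end{proof}

In particular $F:H^r\to H^{-3/5}$ is continuous, and the expansion of $F$ is valid on $H^r$ by density. The following two propositions are proved in Sections \ref{proofR} and \ref{proofB}.

\begin{proposition}\label{propR}
We have
$$
\|R_p(u_1,\dots,u_p)\|_{0,w}\lesssim M^2\big(\|u_1\|_{0,w}\|u_3\|_r+\|u_1\|_r\|u_3\|_{0,w}\big)\|u_2\|_r\prod_{j\geq4}\|u_j\|_\sigma .
$$
\end{proposition}

\begin{proposition}\label{propB}
Fix $j\in\{1,\dots,p\}$. Let $\sigma_j=-3/5$, and let $\sigma_i=\sigma$ for $i\neq j$. Then
$$
\|B_p(u_1,\dots,u_p)\|_{1,w}\lesssim M^{-1/8}\|u_1\|_{\sigma_1,w}\prod_{i\geq2}\|u_i\|_{\sigma_i}.
$$
\end{proposition}

Let $\Pi$ be either the identity or the projection $\Pi_J$ onto the frequencies $|n|\leq J$. Set $R(u)=\sum_pR_p(u,\dots,u)$, $B(u)=\sum_pB_p(u,\dots,u)$, and
$$
D(u)=\sum_p\sum_{j=1}^pB_p(u,\dots,\Pi F(u),\dots,u),\qquad Q(u)=R(u)-D(u),
$$
where $\Pi F(u)$ occupies the $j$-th place.

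\begin{lemma}\label{NF}
Let $I$ be a compact interval, and let $u\in C(I;H^\sigma)\cap L^2(I;H^r)$ solve $\p_tu+\p_x^du=\Pi F(u)$. Then for all $t_0,t\in I$ and all $M\geq M_0$,
\begin{equation}\label{nf}
\begin{aligned}
u(t)={}&S(t-t_0)u(t_0)+\Pi B(u(t))-S(t-t_0)\Pi B(u(t_0))\\
&+\int_{t_0}^tS(t-\tau)\Pi Q(u(\tau))\,d\tau ,
\end{aligned}
\end{equation}
as an identity between Fourier coefficients.
\end{lemma}

\begin{proof}
By Lemma \ref{lemF}, $F(u)\in L^1(I;H^{-3/5})$. Hence $U_n(t)=e^{it\omega(n)}\wh u(n,t)$ is absolutely continuous, and $U_n'=e^{it\omega(n)}\wh{\Pi F(u)}(n)$. The contribution of a point of $\mathcal N$ to $U_{-n_0}'$, if it is not removed by $\Pi$, is
$$
me^{-it\Phi}\prod_{j=1}^pU_{n_j}=\frac d{dt}\Big(\frac{im}\Phi e^{-it\Phi}\prod_{j=1}^pU_{n_j}\Big)-\frac{im}\Phi e^{-it\Phi}\frac d{dt}\prod_{j=1}^pU_{n_j}.
$$
Integrate from $t_0$ to $t$ and sum over $\mathcal N$. By Lemma \ref{lemF} and Proposition \ref{propB}, the boundary terms are absolutely summable and the integrands are absolutely summable in $L^1(I)$. Fubini's theorem gives \eqref{nf}.
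\end{proof}

\section{Local well-posedness of (\ref{eq})}\label{LWP}

It suffices to prove Theorem \ref{thm1} for the gauged equation \eqref{geq}. Apply Lemma \ref{lemF} and Proposition \ref{propB} with the weight $w$, and Proposition \ref{propR} with the weight $\la n\ra^rw(n)$. For $\|u\|_r\leq A$ this gives
\begin{equation}\label{tame}
\|B(u)\|_{r,w}\leq CM^{-1/8}\|u\|_{r,w},\qquad \|Q(u)\|_{r,w}\leq CM^2(1+\|u\|_{r,w}).
\end{equation}
If also $\|v\|_r\leq A$, then by multilinearity
\begin{equation}\label{diff}
\begin{aligned}
\|B(u)-B(v)\|_r&\leq CM^{-1/8}\|u-v\|_r,\\
\|Q(u)-Q(v)\|_r&\leq CM^2\|u-v\|_r .
\end{aligned}
\end{equation}
The constant $C$ depends on $A$ and $C_w$, but not on $M$ or $\Pi$.

\subsection{Uniqueness}
Let $u,v\in L^\infty(I;H^r)$ solve \eqref{geq}; we may assume that $I$ is compact. Their Fourier coefficients are Lipschitz in time. So $u,v\in C(I;H^\sigma)$, and their $H^r$ norms are at most some $A$ at every time. Choose $M$ with $CM^{-1/8}\leq1/2$. By \eqref{nf} and \eqref{diff}, the bounded function $y(t)=\|u(t)-v(t)\|_r$ satisfies
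$$
y(t)\leq3y(0)+2CM^2\Big|\int_0^ty(\tau)\,d\tau\Big| .
$$
Gronwall's inequality yields
\begin{equation}\label{lip}
\|u(t)-v(t)\|_r\leq3e^{2CM^2|t|}\|u(0)-v(0)\|_r ,
\end{equation}
and uniqueness follows.

\subsection{Existence}
Let $\|\phi\|_r\leq a$ and put $A=a+1$. Let $u^J=\Pi_Ju^J$ solve the ordinary differential equation
$$
\p_tu^J+\p_x^du^J=\Pi_JF(u^J),\qquad u^J(0)=\Pi_J\phi .
$$
As long as $\|u^J\|_r\leq A$, \eqref{nf} and \eqref{tame} with $w=1$ give
$$
\|u^J(t)\|_r\leq a+2CM^{-1/8}A+CM^2(1+A)|t| .
$$
Choose $M$, and then $T\in(0,1]$, both depending only on $a$, so that the right side is at most $a+1/2$ for $|t|\leq T$. By continuity, $u^J$ exists on $[-T,T]$ and $\|u^J(t)\|_r\leq A$ there.

Now let $w$ be any weight. Use \eqref{nf} again, with $M$ so large that the constant in \eqref{tame} satisfies $CM^{-1/8}\leq1/2$. Gronwall's inequality gives, on the same interval,
\begin{equation}\label{persist}
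\sup_{|t|\leq T}\|u^J(t)\|_{r,w}\leq C(a,C_w)(1+\|\phi\|_{r,w}).
\end{equation}

Suppose that $\phi$ lies in a compact set $\mathcal K\subset H^s$. Choose integers $J_l\geq1$, $l\geq1$, with $J_{l+1}\geq4J_l$ and $\sup_{f\in\mathcal K}\|f-\Pi_{J_l}f\|_s\leq2^{-l}$. Then
$$
w(n)=\la n\ra^{s-r}\big(1+\#\{l:J_l<|n|\}\big)
$$
is a weight, and $\|f\|_{r,w}\leq\|f\|_s+1$ for $f\in\mathcal K$. Since $\la n\ra^{r-s}w(n)\to\infty$, \eqref{persist} confines all the $u^J(t)$ to one compact subset of $H^s$. By Lemma \ref{lemF}, each Fourier coefficient of $u^J$ is Lipschitz in time, uniformly in $J$. The Arzel\`a--Ascoli theorem gives a subsequence converging in $C([-T,T];H^s)$. The limit $u$ solves \eqref{geq} because $F:H^r\to H^{-3/5}$ is continuous. It satisfies $\|u(t)\|_r\leq A$ and \eqref{persist}.

\subsection{Continuous dependence}
Let $\phi_l\to\phi$ in $H^s$, with $\|\phi_l\|_r\leq a$. Take $\mathcal K=\{\phi,\phi_1,\phi_2,\dots\}$ above. The solutions take their values in one compact subset of $H^s$, and by \eqref{lip} they converge in $C([-T,T];H^r)$. Hence they converge in $C([-T,T];H^s)$. This finishes the proof of Theorem \ref{thm1}.

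Finally, for $r=s=1$, \eqref{nf} and \eqref{tame} show that the solution of \eqref{geq} satisfies
$$
\|u(t)-S(t)\phi\|_1\leq C_a(M^{-1/8}+M^2|t|)
$$
for all $M\geq M_0$. The choice $M=M_0+|t|^{-8/17}$ proves Lemma \ref{short}.

\section{Proof of Proposition \ref{propR}}\label{proofR}

By duality we must bound
\begin{equation}\label{dualR}
\sum_{\Gamma_p\setminus\mathcal N}w(n_0)|m|\,h(n_0)\prod_{j=1}^p|\wh u_j(n_j)|,
\end{equation}
where $h\geq0$ and $\|h\|_{\ell^2}=1$. Where $N_1\leq M$ we have $w(n_0)|m|\lesssim M^2w(n_1)$, and Young's inequality gives the result. So let $N_1>M$. Every remaining point satisfies one of
\begin{align}
&(n_0+n_1)(n_0+n_2)(n_1+n_3)=0;\label{case1}\\
&\text{\eqref{case1} fails},\quad |\Phi|\leq N_1^{11/4},\quad N_0\leq C_0N_3;\label{case2}\\
&\text{\eqref{case1} fails},\quad |\Phi|\leq N_1^{11/4},\quad N_0>C_0N_3.\label{case3}
\end{align}

\subsection{Case (\ref{case1})}
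Fix $n_4,\dots,n_p$. They are summed at the end using $\|\wh u_j\|_{\ell^1}\lesssim\|u_j\|_\sigma$.

If $n_0+n_1=0$, then $w(n_0)|m|\lesssim w(n_1)N_2^rN_3^r$ by \eqref{symbol}, and both $n_0+n_1$ and $n_2+n_3$ are fixed. The Cauchy--Schwarz inequality in each pair gives the bound $\|u_1\|_{0,w}\|u_2\|_r\|u_3\|_r$.

If $n_0+n_2=0$ or $n_1+n_3=0$, then $N_0\lesssim N_1\sim N_2\sim N_3$. Hence
\begin{equation}\label{shift}
w(n_0)|m|\lesssim N_1^rN_2^r\,w(n_3).
\end{equation}
In either event both $n_0+n_2$ and $n_1+n_3$ are fixed. The Cauchy--Schwarz inequality in these pairs gives the bound $\|u_1\|_r\|u_2\|_r\|u_3\|_{0,w}$.

\subsection{Case (\ref{case2})}
Here $N_1\sim N_2$ by \eqref{top}, so \eqref{shift} holds again. For fixed $n_4,\dots,n_p$, Lemma \ref{quad} with $\Lambda=1$ gives the bound $\|u_1\|_r\|u_2\|_r\|u_3\|_{0,w}$. We then sum over $n_4,\dots,n_p$ as before.

\subsection{Case (\ref{case3})}
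Now \eqref{str2} holds, and \eqref{symbol} gives
$$
w(n_0)|m|\lesssim\frac{N_1}{N_3}\,w(n_1)N_2^rN_3^r .
$$
The factor $N_1/N_3$ will be recovered from the small number of possible values of $n_0+n_1$. Put
$$
a_1=w|\wh u_1|,\qquad a_2=\la n\ra^r|\wh u_2|,\qquad a_3=\la n\ra^r|\wh u_3|,\qquad a_4=\la n\ra^\sigma|\wh u_4| .
$$
Fix $n_5,\dots,n_p$. For dyadic $\lambda,K\geq1$, let $\Sigma_{\lambda,K}$ be the sum of $h(n_0)\prod_{j=1}^4a_j(n_j)$ over the points of this case with $\lambda\leq N_1/N_3<2\lambda$ and $K\leq N_4<2K$. At such points \eqref{str2} implies
\begin{equation}\label{few}
1\leq|n_0+n_1|\lesssim K\lambda^{-4},\qquad N_3\geq K\gtrsim\lambda^4 .
\end{equation}
We claim that
\begin{equation}\label{claim}
\Sigma_{\lambda,K}\lesssim K^{1/2}\lambda^{-9/8}\prod_{j=1}^4\|a_j\|_{\ell^2}.
\end{equation}

First consider the points with $n_3+n_4\neq0$. Given $(n_1,n_3,n_4)$, the sum $n_0+n_2$ is fixed and nonzero, and $N_0\sim N_1$. So Lemma \ref{spacing} leaves $O(1)$ choices for $(n_0,n_2)$.

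Conversely, fix $(n_0,n_2)$. This determines $N_1$ and $N_3$ up to constant factors. By \eqref{few} there are $O(K\lambda^{-4})$ choices for $n_1$, and each of them determines $n_3+n_4$. By Lemma \ref{spacing} and \eqref{few}, the number of choices for $(n_3,n_4)$ is then at most a constant times
$$
1+N_1^{11/4}N_3^{-3}\lesssim1+\lambda^{11/4}N_3^{-1/4}\lesssim\lambda^{7/4}.
$$
Thus $(n_0,n_2)$ leaves $O(K\lambda^{-9/4})$ choices for $(n_1,n_3,n_4)$. The Cauchy--Schwarz inequality, applied to $(ha_2)(a_1a_3a_4)$, gives \eqref{claim} for these points.

Next consider the points with $n_3+n_4=0$. Then $n_0+n_1+n_2$ is fixed, so \eqref{few} restricts $n_2$ to a fixed set of $O(K\lambda^{-4})$ integers. The sum of $a_2$ over this set is $O(K^{1/2}\lambda^{-2}\|a_2\|_{\ell^2})$. For each $n_2$, apply the Cauchy--Schwarz inequality to the pairs $(n_0,n_1)$ and $(n_3,n_4)$. This proves \eqref{claim}.

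Finally, since $\sigma>1/2$,
$$
\sum_{\lambda,K}\lambda K^{-\sigma}\,\Sigma_{\lambda,K}\lesssim\sum_{\lambda,K}\lambda^{-1/8}K^{1/2-\sigma}\prod_{j=1}^4\|a_j\|_{\ell^2}\lesssim\|u_1\|_{0,w}\|u_2\|_r\|u_3\|_r\|u_4\|_\sigma .
$$
Summing over $n_5,\dots,n_p$ bounds the contribution of this case to \eqref{dualR}, and Proposition \ref{propR} is proved.

\section{Proof of Proposition \ref{propB}}\label{proofB}

Since $w(n_0)\lesssim w(n_1)$, we may take $w=1$. By duality and \eqref{symbol}, it suffices to bound
\begin{equation}\label{dualB}
\sum_{\mathcal N}\frac{N_0N_1N_2}{|\Phi|}\,h(n_0)\prod_{i=1}^p|\wh u_i(n_i)|,
\end{equation}
where $h\geq0$ and $\|h\|_{\ell^2}=1$. There are two cases:
\begin{align}
&|\Phi|>N_1^{15/4};\label{caseB1}\\
&N_1^{11/4}<|\Phi|\leq N_1^{15/4}.\label{caseB2}
\end{align}

\subsection{Case (\ref{caseB1})}
We have
$$
N_0N_1N_2/|\Phi|\lesssim N_1^{-3/4}\leq M^{-1/8}N_j^{-3/5}.
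$$
Use Young's inequality, with $h$ and $\la n\ra^{-3/5}\wh u_j$ in $\ell^2$ and all other factors in $\ell^1$.

\subsection{Case (\ref{caseB2})}
By \eqref{str1}, $N_0N_1N_2\lesssim N_1^2N_3$. For $i\leq3$ put $a_i=\la n\ra^{\sigma_i}|\wh u_i|$. For $i\geq4$ put $b_i=|\wh u_i|$ if $i\neq j$, and $b_i=\la n\ra^{-9/8}|\wh u_i|$ if $i=j$. Since $9/8-3/5>1/2$, we have $\|b_i\|_{\ell^1}\lesssim\|u_i\|_{\sigma_i}$ in both events.

Replacing the $|\wh u_i|$ by the $a_i$ and $b_i$ costs a factor at most $N_1^{3/5}N_3^{-1}$ if $j\leq3$, and at most $N_3^{9/8-3/2}$ if $j\geq4$. After multiplication by $N_1^2N_3$, either factor is at most $N_1^{21/8}\leq M^{-1/8}N_1^{11/4}$. It is therefore enough to show that, for fixed $n_4,\dots,n_p$,
\begin{equation}\label{last}
\sum\frac{N_1^{11/4}}{|\Phi|}\,h(n_0)a_1(n_1)a_2(n_2)a_3(n_3)\lesssim\prod_{i=1}^3\|a_i\|_{\ell^2},
\end{equation}
the sum being over the points of $\mathcal N$ that satisfy \eqref{caseB2}.

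Where $|\Phi|\leq N_1^3$, the quotient in \eqref{last} is at most $1$, and Lemma \ref{quad} applies with $\Lambda=1$. Where $\Lambda N_1^3<|\Phi|\leq2\Lambda N_1^3$ for a dyadic $\Lambda\geq1$, we have $\Lambda\leq N_1^{3/4}$. The quotient is then at most $\Lambda^{-1}N_1^{-1/4}\leq\Lambda^{-4/3}$, and Lemma \ref{quad} bounds this part by $C\Lambda^{-1/3}\prod_i\|a_i\|_{\ell^2}$. Summing over $\Lambda$ gives \eqref{last}, and hence the required bound for \eqref{dualB}.

\section{Proof of Theorem \ref{thm2}}

In this section $r=1$, and $I$ denotes a compact interval of positive length. We show first that a weak solution lies locally in $L^2_tH^1$, and then that it is locally bounded in $H^1$.

\begin{lemma}\label{propagation}
Let $u\in C(I;L^2)$ and $G=\p_tu+\p_x^du\in L^1(I;H^{-1})$. If $u_x\in L^2(V\times I)$ for some open arc $V$, then $u\in L^2(I;H^1)$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(V)$ with $\chi\geq0$ and $\wh\chi(0)=1$. Let $u^\e=u*\eta_\e$, where $\eta_\e$ is a standard mollifier in $x$. The left side of
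\begin{align*}
\int_I\!\int_\T\chi|u^\e_x|^2={}&\int_I\|u^\e_x\|_{L^2}^2\,dt\\
&+\sum_{n\neq k}\wh\chi(k-n)\,\wh\eta_\e(n)\overline{\wh\eta_\e(k)}\;nk\int_I\wh u(n)\overline{\wh u(k)}\,dt
\end{align*}
stays bounded as $\e\to0$. The function $f=\wh u(n)\overline{\wh u(k)}$ satisfies
$$
f'=-i(\omega(n)-\omega(k))f+\wh G(n)\overline{\wh u(k)}+\wh u(n)\overline{\wh G(k)}.
$$
By \eqref{two}, $|\omega(n)-\omega(k)|\gtrsim\la n\ra^2\la k\ra^2$ for $n\neq k$. Hence
$$
\Big|nk\int_If\,dt\Big|\lesssim\sum_{t\in\p I}|f(t)|+\int_I\Big(\frac{|\wh G(n)|}{\la n\ra}|\wh u(k)|+|\wh u(n)|\frac{|\wh G(k)|}{\la k\ra}\Big)dt .
$$
Since $|\wh\eta_\e|\leq1$, the sum over $n\neq k$ is at most
$$
C\|\wh\chi\|_{\ell^1}\|u\|_{L^\infty L^2}\big(\|u\|_{L^\infty L^2}+\|G\|_{L^1H^{-1}}\big).
$$
So $u^\e_x$ is bounded in $L^2(\T\times I)$, and the lemma follows on letting $\e\to0$.
\end{proof}

\begin{lemma}\label{regularity}
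If $u\in C(I;H^\sigma)\cap L^2(I;H^1)$ solves the equation in \eqref{eq}, then $\sup_{t\in I}\|u(t)\|_1<\infty$.
\end{lemma}

\begin{proof}
After a gauge transform we may assume that $u$ solves \eqref{geq}. Choose $t_0\in I$ with $u(t_0)\in H^1$, and let $E(t)=1+\|u(t)\|_1^2$, so that $E\in L^1(I)$. For $K\geq1$ the function $w_K(n)=\min\{\la n\ra,K\}$ is a weight with $C_{w_K}=2$. The function $y_K(t)=\|u(t)\|_{0,w_K}$ is finite and continuous.

Take $M=M_0$. Lemma \ref{lemF} and Propositions \ref{propR} and \ref{propB} give
$$
\|B(u)\|_1\leq C,\qquad \|D(u)\|_1\leq CE,\qquad \|R(u)\|_{0,w_K}\leq CE(1+y_K).
$$
The first bound holds for every $t$, and the others for almost every $t$. The constant depends on $\sup_I\|u\|_\sigma$ but not on $K$. By \eqref{nf},
$$
y_K(t)\leq\|u(t_0)\|_1+C+C\Big|\int_{t_0}^tE(1+y_K)\,d\tau\Big| .
$$
Gronwall's inequality bounds $y_K(t)$ uniformly in $t\in I$ and in $K$. Now let $K\to\infty$.
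\end{proof}

Let $u$ be a weak solution, and let $t_1$ be a time at which $P_2(u(t_1))\not\equiv0$. By continuity, $|P_2(u)|\geq c>0$ on $V\times I$, where $V$ is an open arc and $I$ is a relative neighborhood of $t_1$ in the interval of existence. Definition \ref{defweak} gives $u_x\in L^2(V\times I)$, and the equation gives $\p_tu+\p_x^du\in L^1(I;H^{-1})$. By the two lemmas,
\begin{equation}\label{local}
\sup_{t\in I}\|u(t)\|_1<\infty .
\end{equation}

If $\phi\notin H^1$, then $\phi$ is continuous and nonconstant, so $P_2(\phi)\not\equiv0$. A weak solution would satisfy \eqref{local} with $t_1=0$, which is absurd. If $\phi\in H^1$, Theorem \ref{thm1} provides a weak solution. This proves (i).

For (ii), let $v$ be the solution of Theorem \ref{thm1}. Then $P_2(v(t))\not\equiv0$ for every $t$. Otherwise $v(t)$ would at some time be a constant zero of $P_2$; constants are stationary solutions, so by uniqueness $\phi$ would be the same constant. The set of times at which $u(t)=v(t)$ contains $0$ and is closed in the common interval of existence. It is also open there, by \eqref{local} and the uniqueness in Theorem \ref{thm1}. Hence it is the whole interval, and the proof of Theorem \ref{thm2} is complete.

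\end{document}
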